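# A Modal-linear Ordinal Analysis of Higher-order Recursion Schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Bloom and Ésik on the linear orders generated by higher-order recursion schemes, without assuming safety. A scattered order generated at order $n$ has Hausdorff rank below a tower of $n+1$ $\omega$'s, and the ordinals generated at order $n$ are exactly those below a tower of $n+2$ $\omega$'s. Braud and Carayol proved this for safe schemes, by an induction that is not available in general. We instead translate schemes into a $\lambda$-calculus with the two exponentials of modal linear logic, index the stronger exponential by ordinals, and show that removing the redexes of one order costs one exponentiation. The bounds extend to all orders MSO-interpretable in the generated trees. We also obtain a scattered order that is generated by an unsafe scheme and by no safe one.

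## 1 Introduction

A higher-order recursion scheme is a finite system of simply typed recursive definitions. It generates a possibly infinite tree, whose leaves form a countable linear order when read from left to right. Which orders arise in this way is a basic measure of the strength of recursion at each type order. Put $\tau_1=\omega$ and $\tau_{k+1}=\omega^{\tau_k}$. Bloom and Ésik [1, 2] settled the case of order 1 and conjectured, for every $n$, that

- a scattered order generated at order $n$ has Hausdorff rank below $\tau_{n+1}$, and
- the ordinals generated at order $n$ are exactly those below $\tau_{n+2}$.

Braud and Carayol [4] proved this for schemes that obey the syntactic restriction called *safety*. They argue by induction along the Caucal hierarchy, and some unsafe schemes of order 2 already generate trees outside that hierarchy [17]. To our knowledge, the unrestricted case has remained open for every $n\ge2$.

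This paper proves the conjecture for all schemes. The plan is to assign ordinals to the unfolded scheme and follow them through normalization. The obstacle is that the unfolded scheme is not well-founded, so only some of its arguments can be charged an ordinal.

We overcome it with the central idea of the modal linear logic of Fukuda and Yoshimizu [10]. The S4 modality is merged with the exponential into a second, stronger exponential. An ordinary box may depend on both kinds of variable, but a strong box may depend only on strong ones. We charge the strong boxes alone, and this side condition keeps uncharged terms from being substituted into them.

Section 2 recalls schemes and linear orders. Section 3 explains why two naive assignments fail and introduces the modal calculus. Section 4 translates schemes into it. Section 5 proves the conjecture. Section 6 shows that the theorem covers orders that safe schemes cannot generate. Sections 7 and 8 discuss related work and conclude.

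## 2 Preliminaries

### 2.1 Recursion schemes

Types have the form $(A_1,\dots,A_r)\to o$, where $r=0$ gives the ground type $o$. The *order* of $o$ is $0$, and that of any other type is $1+\max_i\mathrm{ord}(A_i)$. Terms are the simply typed expressions
$$M,N::=x\mid a\mid F\mid\bot\mid\lambda x_1\dots x_r.M\mid M(N_1,\dots,N_r)\qquad(r\ge1).$$
Here $a$ is a *terminal*, of a type $(o,\dots,o)\to o$, the symbol $F$ is a *nonterminal*, and $\bot$ exists at every type. Applications and bodies of abstractions have type $o$. With an empty list, $\lambda\vec x.M$ and $M(\vec N)$ both stand for $M$.

A *redex* is an application whose head is an abstraction or $\bot$. Its order is that of the type of its head. The reduction rules are $(\lambda\vec x.M)(\vec N)\leadsto M[\vec x:=\vec N]$ and $\bot(\vec N)\leadsto\bot$. We write $M\sqsubseteq M'$ if $M$ results from $M'$ by replacing subterms with $\bot$. A term is *long normal* if it is $\lambda\vec x.h(\vec N)$, where $h$ is a variable, terminal or nonterminal and each $N_i$ is long normal.

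A *scheme* $G$ has finitely many nonterminals, including a start symbol $S:o$. Each nonterminal $F$ has a closed long normal definition $D_F$ of the same type. The order of $G$ is the largest order of a nonterminal. Up to currying, $\eta$-expansion and $\lambda$-lifting, this is the usual notion, with no safety condition.

Let $F^{(0)}=\bot$, and let $F^{(j+1)}$ be $D_F$ with each nonterminal $H$ replaced by $H^{(j)}$. The normal forms of the terms $S^{(j)}$ form an increasing chain of finite trees. Their limit is the tree $[\![G]\!]$ *generated* by $G$. An *order-$n$ tree* is a tree generated by a scheme of order at most $n$.

The same tree is computed by the Krivine machine. A *closure* $(N,\eta)$ is a long normal term with an environment that maps variables to closures. The *computation tree* $\mathcal K(G)$ has root $(S,\emptyset)$, and a node $(h(N_1,\dots,N_s),\eta)$ has the following children.

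- If $h$ is a terminal, the children are $(N_1,\eta),\dots,(N_s,\eta)$.
- Otherwise let $(\lambda\vec y.B,\eta')$ be $\eta(h)$ if $h$ is a variable, and $(D_h,\emptyset)$ if $h$ is a nonterminal. The only child is $(B,\eta'[y_i\mapsto(N_i,\eta)]_{i\le s})$.

**Fact 1 (Machine, cf. [19]).** $[\![G]\!]$ is obtained from $\mathcal K(G)$ by keeping the terminal heads and contracting all other steps. An infinite sequence of such steps becomes $\bot$.

We also use the following theorem on monadic second-order logic (MSO).

**Fact 2 (Selection [5, 13]).** Let $T$ be an order-$n$ tree without $\bot$ that satisfies an MSO sentence $\exists\vec X\,\varphi(\vec X)$. Then there are sets $\vec X$ satisfying $\varphi$ such that $T$, with membership in these sets added to its labels, is an order-$n$ tree.

### 2.2 Linear orders

The *frontier* $\mathrm{Fr}(T)$ is the set of leaves labelled by nullary terminals, ordered from left to right. A scheme generates the frontier of its tree. A structure is *interpretable* in $T$ if it is isomorphic to an MSO-definable set of nodes with MSO-definable relations.

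Placing a fresh unary terminal on top of the body of every definition removes $\bot$ from the generated tree. This preserves the frontier, and the old tree is interpretable in the new one. We may therefore assume that there is no $\bot$ whenever we apply Fact 2.

An order is *scattered* if it contains no copy of $\mathbb Q$. Let $V_0$ consist of the orders with at most one element. For $\alpha>0$, let $V_\alpha$ consist of the sums $\sum_{i\in\mathbb Z}L_i$ with all $L_i\in\bigcup_{\beta<\alpha}V_\beta$. These classes increase with $\alpha$. The *Hausdorff rank* of a countable scattered order is the least $\alpha$ such that it belongs to $V_\alpha$.

## 3 Ordinal assignment by modal types

We fix a unary terminal $\checkmark$, called *tick*. Section 5 reduces the conjecture to a bound on the following quantity.

**Definition 3 (Tick rank).** A tree is *tick-finite* if every branch contains finitely many ticks. Its *rank* $\mathrm{rk}(T)$ is then the least $\alpha$ such that the ticks can be labelled by ordinals below $\alpha$ that strictly decrease along every branch.

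### 3.1 Naive attempts at the ordinal assignment

Tait [20] showed that removing the redexes of highest order from a well-founded infinite term raises its height by one exponential. An unfolded scheme has infinite branches, so we must decide which of its nodes count towards its height.

Counting only the ticks is too little. Consider
$$S=F(\lambda x.\checkmark(x)),\qquad F(f)=f(F(f)).$$
The unfolded term contains a single tick, but its normal form is an infinite branch of ticks.

Counting the arguments of all redexes is too much. Consider
$$S=F(\mathsf e),\qquad F(x)=\mathsf{br}(x,I(F(\checkmark(x)))),\qquad I(y)=y.$$
The generated tree has rank $\omega$, but the unfolded term nests arguments of $I$ infinitely deep.

The two examples differ in that $f$ uses its argument after a tick, whereas $I$ does not. We should count only arguments of the first kind. For this distinction to survive reduction, an uncounted argument must never be substituted into a counted one.

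### 3.2 Modal λ-calculus with ordinals

The promotion rules of [10] enforce exactly this. We write $\boxdot$ for the strong exponential, called "bangbox" there. Figure 1 gives our calculus. In a judgment $\Delta;\Gamma\vdash_\alpha M:A$, the context $\Delta$ holds the $\boxdot$-variables, $\Gamma$ holds the $!$-variables, and $\alpha$ is an ordinal. We need no linear variables, so we omit the third context of [10].

---

**Syntactic category** ($m_i\in\{!,\boxdot\}$, and $\delta$ is an ordinal)

$$A::=(m_1A_1,\dots,m_rA_r)\multimap o\qquad\qquad Q::={!N}\mid\boxdot_\delta N$$
$$M,N::=x\mid a\mid F\mid\bot\mid\lambda\vec x.M\mid M(Q_1,\dots,Q_r)$$

The tick has type $(\boxdot o)\multimap o$. Other terminals have types $(!o,\dots,!o)\multimap o$. Each nonterminal $F$ has a type and a *level* $\ell(F)<\omega$.

**Typing rule**

The judgment $\Delta;\Gamma\vdash_\alpha h:A$ is an axiom when $h$ has type $A$ and is a variable of $\Delta$ or $\Gamma$, a terminal, $\bot$, or a nonterminal with $\ell(h)\le\alpha$.

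$$\frac{\Delta,(x_i:A_i)_{m_i=\boxdot}\,;\ \Gamma,(x_i:A_i)_{m_i=!}\vdash_\alpha M:o}{\Delta;\Gamma\vdash_\alpha\lambda\vec x.M:(m_iA_i)_i\multimap o}$$

$$\frac{\Delta;\Gamma\vdash_\alpha M:(m_iA_i)_i\multimap o\qquad\Delta;\Gamma\vdash_\alpha Q_i:m_iA_i\ \text{ for all }i}{\Delta;\Gamma\vdash_\alpha M(\vec Q):o}$$

$$\frac{\Delta;\Gamma\vdash_\alpha N:A}{\Delta;\Gamma\vdash_\alpha{!N}:{!A}}\ {!}\mathrm I\qquad\qquad\frac{\Delta;\emptyset\vdash_\delta N:A\qquad\delta<\alpha}{\Delta;\Gamma\vdash_\alpha\boxdot_\delta N:\boxdot A}\ {\boxdot}\mathrm I$$

**Figure 1.** Definition of the modal calculus.

---

Enlarging $\Delta$, $\Gamma$ or $\alpha$ preserves derivability; we call this *weakening*. Erasing $!$ and $\boxdot_\delta$ gives a term of Section 2.1, and redexes are defined through this erasure. The relation $\sqsubseteq$ replaces terms by $\bot$, but never a whole argument $Q$. So corresponding boxes in comparable terms have the same index.

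We now define one stage of normalization on finite terms.

**Definition 4 (Stage).** Fix $k\ge1$. Let $M$ be a term or argument without nonterminals, $\rho$ a substitution for its free variables, and $\beta$ an ordinal. Define $E(M,\rho,\beta)$ by recursion on $M$, with bound variables chosen fresh:
$$\begin{aligned}
E(x,\rho,\beta)&=\rho(x),\\
E(c,\rho,\beta)&=c\qquad\text{if $c$ is a terminal or }\bot,\\
E(\lambda\vec x.B,\rho,\beta)&=\lambda\vec x.E(B,\rho[\vec x\mapsto\vec x],\beta),\\
E({!N},\rho,\beta)&={!E(N,\rho,\beta)},\\
E(\boxdot_\delta N,\rho,\beta)&=\boxdot_{\beta+\omega^\delta}E(N,\rho,\beta).
\end{aligned}$$
Applications are treated componentwise, except for redexes of order $k$:
$$\begin{aligned}
E(\bot(\vec Q),\rho,\beta)&=\bot,\\
E((\lambda\vec x.B)(\vec Q),\rho,\beta)&=E\big(B,\ \rho[x_i\mapsto E(N_i,\rho,\beta)]_i,\ \beta'\big).
\end{aligned}$$
Here $Q_i$ is $!N_i$ or $\boxdot_{\delta_i}N_i$, and $\beta'$ is the largest of $\beta$ and the ordinals $\beta+\omega^{\delta_i}$.

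The parameter $\beta$ bounds only the terms substituted for $\boxdot$-variables. The next lemma is the core of the paper.

**Lemma 5 (Ordinal bound).** Let $\Delta;\Gamma\vdash_\alpha M:A$ and $\beta+\omega^\alpha\le\gamma$. Suppose that

- $\Delta';\emptyset\vdash_\beta\rho(x):C$ for all $x:C$ in $\Delta$, and
- $\Delta';\Gamma'\vdash_\gamma\rho(x):C$ for all $x:C$ in $\Gamma$.

Then $\Delta';\Gamma'\vdash_\gamma E(M,\rho,\beta):A$. The same holds for arguments.

*Proof.* By induction on $M$. Variables follow from the assumptions and weakening. Constants and redexes $\bot(\vec Q)$ of order $k$ give axioms. For an abstraction, add the bound variables to $\Delta'$ and $\Gamma'$; their images are typed by axioms at any ordinal. The cases of $!N$ and of componentwise application follow directly from the induction hypothesis. Two cases remain.

*Case $\boxdot_\delta N$.* We have $\Delta;\emptyset\vdash_\delta N:C$ with $\delta<\alpha$. The $!$-context is empty, so the second assumption is vacuous. We may therefore apply the induction hypothesis with $\emptyset$ for $\Gamma'$ and $\beta+\omega^\delta$ for $\gamma$:
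$$\Delta';\emptyset\vdash_{\beta+\omega^\delta}E(N,\rho,\beta):C.\tag{1}$$
Since $\beta+\omega^\delta<\beta+\omega^\alpha\le\gamma$, the rule $\boxdot\mathrm I$ applies.

*Case $(\lambda\vec x.B)(\vec Q)$ of order $k$.* The body $B$ is typed at $\alpha$ in the contexts extended by $\vec x$. We check the assumptions for the new substitution and $\beta'$.

- If $Q_i={!N_i}$, the induction hypothesis types $E(N_i,\rho,\beta)$ in $\Delta';\Gamma'$ at $\gamma$.
- If $Q_i=\boxdot_{\delta_i}N_i$, then (1) types $E(N_i,\rho,\beta)$ in $\Delta';\emptyset$ at $\beta+\omega^{\delta_i}\le\beta'$.
- The images of the old $\boxdot$-variables are typed at $\beta\le\beta'$.

Finally, $\delta_i<\alpha$ gives $\omega^{\delta_i}+\omega^\alpha=\omega^\alpha$, and hence $\beta'+\omega^\alpha=\beta+\omega^\alpha\le\gamma$. The induction hypothesis for $B$ concludes the proof. ∎

**Lemma 6 (Reduction and monotonicity).**

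1. After erasure, $M\rho$ reduces to $E(M,\rho,\beta)$.
2. Suppose that $M$ has no redex of order $>k$, no $\rho(x)$ has a redex of order $\ge k$, and $\rho$ maps variables of order $\ge k$ to variables. Then $E(M,\rho,\beta)$ has no redex of order $\ge k$.
3. If $M\sqsubseteq M'$ and $\rho\sqsubseteq\rho'$ pointwise, then $E(M,\rho,\beta)\sqsubseteq E(M',\rho',\beta)$.

*Proof.* Each part is an induction on $M$. For (1), each of the two special clauses contracts one redex, and the others are congruences.

For (2), a redex of order $k$ binds variables of order $<k$, so the conditions on $\rho$ persist in the recursion. The head of an application is never itself an application. Hence a new redex arises only when a head variable is replaced by a term other than a variable, and that variable has order $<k$.

For (3), the left side is $\bot$ if $M$ is $\bot$ or a redex $\bot(\vec Q)$ of order $k$. Otherwise $M$ and $M'$ fall under the same clause, with the same box indices and thus the same $\beta'$. ∎

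**Definition 7 (Modal scheme).** A *modal scheme* is a finite system of definitions in the calculus of Figure 1 whose erasure is a scheme, and in which $\emptyset;\emptyset\vdash_{\ell(F)}D_F:A$ for every nonterminal $F:A$. Its order and its tree are those of its erasure.

**Example 8.** The second scheme of Section 3.1 becomes modal, with all levels equal to $2$, if we put
$$D_S=F(\boxdot_0\mathsf e),\qquad D_F=\lambda x.\mathsf{br}\big({!x},\ {!I({!F(\boxdot_1\checkmark(\boxdot_0x))})}\big).$$
In the first scheme, the recursive call would have to lie inside a $\boxdot$-box, and no level permits this.

**Theorem 9 (Soundness).** The tree $T$ of a modal scheme of order at most $n$ is tick-finite, and $\mathrm{rk}(T)<\tau_{n+1}$.

*Proof.* Form the terms $F^{(j)}$ in the modal calculus. By induction on $j$ and weakening, $F^{(j)}$ is typed at $\ell(F)$. The definitions are long normal, so every redex of $S^{(j)}$ sits at a former occurrence of a nonterminal and has order at most $n$.

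Apply $E(-,\emptyset,0)$ to $S^{(j)}$ for $k=n,n-1,\dots,1$ in turn, and call the result $t_j$. By Lemma 6, the erasure of $t_j$ is the normal form of the erasure of $S^{(j)}$, and $t_j\sqsubseteq t_{j+1}$. Put $\alpha_0=\ell(S)$ and $\alpha_{i+1}=\omega^{\alpha_i}$. By Lemma 5, every $t_j$ is typed at $\alpha_n$, and $\alpha_n<\tau_{n+1}$.

Each tick of $T$ occurs in all sufficiently late $t_j$ as $\checkmark(\boxdot_\delta\cdots)$. The index $\delta$ is independent of $j$, since $t_j\sqsubseteq t_{j+1}$. Label the tick with $\delta$. By the rule $\boxdot\mathrm I$, these labels are below $\alpha_n$ and strictly decrease along branches. ∎

## 4 Girard translation of recursion schemes

In this section we fix a scheme $G$ whose tree is tick-finite, and translate it into a modal scheme. One argument may be used in several ways, so the translation passes a separate copy for each way. We assume that all bound variables of $G$ are distinct.

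### 4.1 Choosing the modalities

A *refinement* of $(A_1,\dots,A_r)\to o$ is a tuple $\theta=(P_1,\dots,P_r)$. Each $P_i$ is a set of pairs $(m,\sigma)$, where $m\in\{!,\boxdot\}$ and $\sigma$ refines $A_i$. Every type has finitely many refinements. We write $o$ for the only refinement of $o$.

A *sequent* $\Theta\rhd B$ consists of a ground subterm occurrence $B$ in a definition of $G$, and a set $\Theta(x)$ of such pairs for each variable $x$ in scope at $B$. There are finitely many sequents. We write $\vec y:\theta$ for the assignment $y_i\mapsto P_i$. Let $\Theta^{!}=\Theta$, and let $\Theta^{\boxdot}$ keep only the pairs $(\boxdot,\sigma)$.

**Definition 10 (Inference).** An inference with conclusion $\Theta\rhd h(N_1,\dots,N_s)$, where $N_i=\lambda\vec y_i.B_i$, chooses a refinement $\theta=(P_1,\dots,P_s)$ of the type of $h$ as follows.

- If $h$ is a variable, it chooses a pair $(m_0,\theta)\in\Theta(h)$.
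- If $h=\checkmark$, then $P_1=\{(\boxdot,o)\}$. For other terminals, every $P_i$ is $\{(!,o)\}$.
- If $h$ is a nonterminal, $\theta$ is arbitrary.

For each $i$ and $(m,\sigma)\in P_i$ there is a premise $\Theta^m,\vec y_i:\sigma\rhd B_i$, which is called *boxed* when $m=\boxdot$. If $h$ is a nonterminal with $D_h=\lambda\vec y.B'$, there is one more unboxed premise, $\vec y:\theta\rhd B'$.

Let $W_0=\emptyset$. Let $W_{k+1}$ be the largest set $X$ of sequents such that each member of $X$ concludes an inference whose unboxed premises lie in $X$ and whose boxed premises lie in $W_k$. These sets increase with $k$. By finiteness, $W_K=W_{K+1}$ for some $K$. Put $W=W_K$.

**Lemma 11 (Finite levels).** The sequent $\emptyset\rhd D_S$ belongs to $W$.

*Proof.* We read inferences off $\mathcal K(G)$. Write $v\le w$ if $w$ is $v$ or a descendant of $v$. In that case, let $m(v,w)=\boxdot$ if some node $u$ with $v\le u<w$ has head $\checkmark$, and let $m(v,w)={!}$ otherwise.

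Let the head of $v$ be a variable or a nonterminal. Tag the closure created at $v$ for the $i$-th argument with $(v,i)$. A *use* of this closure is a node whose head is a variable bound to it. Every use lies strictly below $v$. Define $\theta(v)=(P_1,\dots,P_s)$ by
$$P_i=\{(m(v,w),\theta(w))\mid w\text{ is a use of }(v,i)\}.$$
This is a recursion on the type of the head, since the head of $w$ has the $i$-th argument type.

Say that a node $v=(B,\eta)$ *realizes* $\Theta\rhd B$ if, for every variable $x$ in scope and every use $w\ge v$ of $\eta(x)$,
$$(\boxdot,\theta(w))\in\Theta(x)\quad\text{or}\quad(m(v,w),\theta(w))\in\Theta(x).\tag{2}$$
We make two observations.

(a) Suppose that (2) holds at $v$, that $v'\ge v$, and that $m=m(v,v')$. Then (2) holds for the same bindings with $v'$ and $\Theta^m$ in place of $v$ and $\Theta$. Indeed, let $w\ge v'$ be a use. A pair $(\boxdot,\theta(w))$ survives in $\Theta^m(x)$. If there is no such pair, then $m(v,w)={!}$ and $(!,\theta(w))\in\Theta(x)$, so that $m=m(v',w)={!}$.

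(b) Let $w$ have a variable or nonterminal as its head, and let the step to its child $w'$ bind $\vec y$. Then (2) holds at $w'$ for $\vec y:\theta(w)$. This follows from the definition of $\theta(w)$, since $w$ is not a tick.

*Claim.* A sequent realized at $v$ concludes an inference in which every premise is realized at some $v'>v$, with $m(v,v')=\boxdot$ if the premise is boxed.

If the head is a terminal, the children of $v$ realize the premises by (a). Otherwise choose $\theta=\theta(v)$. For a variable head $h$, this choice is allowed by (2), because $v$ is itself a use of $\eta(h)$.

Given $(m,\sigma)\in P_i$, take a use $w$ of $(v,i)$ with $m(v,w)=m$ and $\theta(w)=\sigma$. Its child $w'$ is $(B_i,\eta[\vec y_i\mapsto\cdots])$, and $m(v,w')=m$. By (a) and (b), $w'$ realizes $\Theta^m,\vec y_i:\sigma\rhd B_i$. The extra premise of a nonterminal is realized at the child of $v$, by (b). This proves the claim.

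Suppose now that some node realizes a sequent outside $W$. By tick-finiteness and Fact 1, there is no infinite chain $v_0<v_1<\cdots$ with all $m(v_i,v_{i+1})=\boxdot$. So we can choose such a node $v$ with the further property that every $v'$ with $m(v,v')=\boxdot$ realizes only sequents in $W$.

Let $X$ be the set of sequents realized at nodes $\ge v$. By the claim, each of them concludes an inference with unboxed premises in $X$ and boxed premises in $W_K$. Hence $X\subseteq W_{K+1}=W$, which contradicts the choice of $v$.

Thus every realized sequent lies in $W$. The child of the root realizes $\emptyset\rhd D_S$. ∎

### 4.2 The translation

For $q\in W$, let $\ell(q)$ be the least $k$ with $q\in W_{k+1}$. Fix an inference for $q$ whose premises lie in $W$, with level at most $\ell(q)$ if unboxed and less than $\ell(q)$ if boxed.

A refinement $\theta=(P_1,\dots,P_r)$ becomes the modal type
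$$\lceil\theta\rceil=\big(m\lceil\sigma\rceil\big)_{i\le r,\ (m,\sigma)\in P_i}\multimap o,$$
where the arguments are listed in a fixed order. For each variable $x$ we introduce copies $x_{m,\sigma}:\lceil\sigma\rceil$. We write $\vec y^{\,\theta}$ for the list of copies $(y_i)_{m,\sigma}$ with $(m,\sigma)\in P_i$.

For $q=(\Theta\rhd h(\vec N))\in W$, define a term by recursion on $h(\vec N)$, using the fixed inference:
$$\lceil q\rceil=h'\big((Q_{i,m,\sigma})_{i,\ (m,\sigma)\in P_i}\big).$$
The head $h'$ is $h_{m_0,\theta}$ for a variable, $h$ for a terminal, and a new nonterminal $h_\theta$ for a nonterminal. If $q'$ is the premise for $(i,m,\sigma)$, then
$$Q_{i,!,\sigma}={!\big(\lambda\vec y_i^{\,\sigma}.\lceil q'\rceil\big)},\qquad Q_{i,\boxdot,\sigma}=\boxdot_{\ell(q')}\big(\lambda\vec y_i^{\,\sigma}.\lceil q'\rceil\big).$$

The system $\lceil G\rceil$ has a nonterminal $F_\theta:\lceil\theta\rceil$ whenever $D_F=\lambda\vec y.B$ and the sequent $q=(\vec y:\theta\rhd B)$ lies in $W$. Its level is $\ell(q)$, and its definition is $\lambda\vec y^{\,\theta}.\lceil q\rceil$. The start symbol $S_o$ exists by Lemma 11.

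**Theorem 12 (Embedding).** $\lceil G\rceil$ is a modal scheme. Its order is at most that of $G$, and it generates $[\![G]\!]$.

*Proof.* Let $\Delta_\Theta$ consist of the copies $x_{\boxdot,\sigma}$ listed in $\Theta$, and $\Gamma_\Theta$ of the copies $x_{!,\sigma}$. We show $\Delta_\Theta;\Gamma_\Theta\vdash_{\ell(q)}\lceil q\rceil:o$ by induction on the term of $q$.

The head is typed by an axiom. For a nonterminal, this uses that the extra premise has level at most $\ell(q)$. An unboxed argument is typed by abstraction, weakening and $!\mathrm I$. For a boxed argument, $\Theta^\boxdot$ gives the contexts $\Delta_\Theta;\emptyset$ and we have $\ell(q')<\ell(q)$, so abstraction and $\boxdot\mathrm I$ apply.

The erased definitions are long normal. The order of $\lceil\theta\rceil$ is at most that of the type refined by $\theta$. Finally, the Krivine machines of the two schemes run in lockstep (Appendix A.1), so the trees agree by Fact 1. ∎

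Theorems 9 and 12 give the bound we need.

**Corollary 13 (Rank).** Every tick-finite order-$n$ tree has rank below $\tau_{n+1}$.

## 5 Linear orders of recursion schemes

### 5.1 Scattered frontiers

Call a node $u$ of $T$ *live* if the subtree $T_u$ has a nonempty frontier. A *side set* for $T$ is a set $X$ of nodes such that every node has at most one live child outside $X$, and every branch meets $X$ finitely often.

**Lemma 14.** If $\mathrm{Fr}(T)$ is scattered, then $T$ has a side set.

*Proof.* Call $u$ *bad* if $T_u$ has no side set. Bad nodes are live, and ancestors of bad nodes are bad.

Suppose that $u$ is bad and that the bad nodes of $T_u$ are pairwise comparable. They then form a path from $u$. Take all children that leave this path, together with side sets for their subtrees. The result is a side set for $T_u$, a contradiction.

So every bad node has two incomparable bad descendants, and therefore three. Choose an element of the frontier under the middle one, and repeat under the left and right ones. The chosen leaves form an infinite dense order. Hence there is no bad node. ∎

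**Theorem 15 (Scattered frontiers).** If $T$ is an order-$n$ tree and $\mathrm{Fr}(T)$ is scattered, then its Hausdorff rank is below $\tau_{n+1}$.

*Proof.* We may assume that $\checkmark$ does not occur in $T$. Being a side set is expressible in MSO. By Lemma 14 and Fact 2, some scheme of order at most $n$ generates $T$ with a side set $X$ marked.

In that scheme, put a tick on top of each marked terminal. The new tree is tick-finite. By Corollary 13, the nodes of $X$ have labels below some $\alpha<\tau_{n+1}$ that strictly decrease along branches.

We show by induction on $\delta$ that $\mathrm{Fr}(T_u)\in V_{2\cdot\delta+2}$ whenever all nodes of $X$ strictly below $u$ have labels below $\delta$.

Follow from $u$ the path of live children outside $X$. Each element of $\mathrm{Fr}(T_u)$ either ends this path or lies in the subtree of a child in $X$ of a node on the path. Such a child has a label $\delta'<\delta$, so its frontier lies in $V_{2\cdot\delta'+2}\subseteq V_{2\cdot\delta}$.

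If the path is finite, there are finitely many pieces. Otherwise the pieces to its left are arranged in type at most $\omega$, and those to its right in the reverse of such a type. In both cases $\mathrm{Fr}(T_u)$ is a sum of two members of $V_{2\cdot\delta+1}$, as required.

At the root this gives rank at most $2\cdot\alpha+2$. This is below $\tau_{n+1}$, since the ordinals below $\tau_{n+1}$ are closed under sum and product. ∎

### 5.2 Interpretable orders

**Lemma 16.** Every linear order interpretable in an order-$n$ tree is the frontier of an order-$n$ tree.

*Proof.* Let $L$ be a nonempty order defined on nodes of $T$; the empty order is trivial. A *block* of a node $v$ is a maximal nonempty interval of $L$ contained in $T_v$.

By the composition theorem for MSO, for $x\in T_v$ and $z\notin T_v$, the truth of $x<z$ depends on $x$ only through the MSO type of $(T_v,x)$ of a fixed quantifier rank. Elements of different blocks of $v$ are separated by some $z\notin T_v$, so they have different types. Hence there is a constant $d$ such that every node has at most $d$ blocks. Number them from left to right.

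Each block of $v$ is a finite concatenation of blocks of its children and possibly the point $v$. There are finitely many patterns of these concatenations, and the pattern at $v$ is MSO-definable. By Fact 2, we may assume that the label $a$ of $v$ records it. Write the pattern of block $i$ as a term $t_{a,i}$ over a binary terminal $+$, a nullary terminal $1$, and variables for the blocks of the children. If block $i$ does not exist, take $t_{a,i}=1$.

Now make $d$ copies of every variable and nonterminal of the scheme, and translate terms by
$$\big(\lambda\vec x.h(N_1,\dots,N_s)\big)^{[i]}=\lambda x_1^{[1]}\dots x_r^{[d]}.\ h^{[i]}\big(N_1^{[1]},\dots,N_1^{[d]},\dots,N_s^{[1]},\dots,N_s^{[d]}\big).$$
For a terminal $a$, read $a^{[i]}(\cdots)$ as $t_{a,i}$ with the arguments substituted. The translation preserves the order of the scheme and, with $\bot^{[i]}=\bot$, commutes with reduction.

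So $S^{[1]}$ generates the tree obtained by repeatedly expanding the patterns, starting from the single block of the root. Each point of $L$ lies at finite depth and so appears as exactly one leaf. The patterns respect the order of $L$. ∎

**Theorem 17 (The Bloom–Ésik conjecture).** For every $n\ge0$, the following hold.

1. Every scattered order interpretable in an order-$n$ tree has Hausdorff rank below $\tau_{n+1}$.
2. For an ordinal $\xi$, the following are equivalent: $\xi$ is the frontier of an order-$n$ tree; $\xi$ is interpretable in an order-$n$ tree; $\xi<\tau_{n+2}$.

*Proof.* Part (1) combines Lemma 16 and Theorem 15.

For (2), frontiers are interpretable. A well-order in $V_\alpha$ has type at most $\omega^\alpha$, by induction on $\alpha$: for $\alpha>0$ it is a sum of length at most $\omega$ whose finite partial sums are below $\omega^\alpha$. So by (1), an interpretable ordinal is below $\omega^{\tau_{n+1}}=\tau_{n+2}$.

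Conversely, all ordinals below $\tau_{n+2}$ are known to be frontiers of order-$n$ trees [4]. Appendix A.2 recalls a construction. ∎

Part (1) is sharp as well, because $\omega^\alpha$ has Hausdorff rank $\alpha$.

**Corollary 18.** At each order, safe and unrestricted schemes generate the same ordinals. The ordinal $\varepsilon_0$ is not interpretable in the tree of any scheme.

*Proof.* Safe schemes of order $n$ generate all ordinals below $\tau_{n+2}$ [4], and $\varepsilon_0=\sup_k\tau_k$. ∎

## 6 Scattered orders beyond safety

Corollary 18 might suggest that the scattered orders of unrestricted schemes are just those of safe schemes. This fails already at rank 2. Only this section depends on the recent preprint [21].

The *word language* of a scheme over unary letters, a binary $\mathsf{br}$ and a nullary $\mathsf e$ is the set of words read along the paths from the root to leaves $\mathsf e$. In other words, $\mathsf{br}$ acts as nondeterministic choice.

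**Fact 19.**

1. Some scheme has a word language that is not context-sensitive [21].
2. Every language accepted by a nondeterministic higher-order pushdown automaton (without collapse) is context-sensitive [8, 14].
3. An infinite word interpretable in the tree of a safe scheme is the output of a deterministic higher-order pushdown automaton [6, 7, 15].

**Theorem 20 (Separation).** There are an infinite word and a scattered order of Hausdorff rank 2, each generated by a scheme, that are not interpretable in the tree of any safe scheme of any order.

*Proof.* Take a scheme as in Fact 19(1), with language $\mathcal L$ and nonterminals $F_1=S,\dots,F_r$. We enumerate $\mathcal L$, using curried notation and a fresh letter $\#$. Let $M^*$ result from $M$ by replacing the type $o$ with $(o\to o)\to o\to o$, and the constants with the terms given by
$$a^*\,t\,p\,z=t\,(\lambda y.p\,(a\,y))\,z,\qquad\mathsf e^*\,p\,z=p\,(\#\,z),$$
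$$\mathsf{br}^*\,s\,t\,p\,z=s\,p\,(t\,p\,z),\qquad\bot^*\,\vec x\,p\,z=z.$$
This translation preserves reduction. If the paths to $\mathsf e$ in a finite tree $t$ read $u_1,\dots,u_l$, then by induction $t^*\,p\,z$ reduces to $p(u_1(\#(\cdots p(u_l(\#\,z))\cdots)))$. Consider the scheme obtained by normalizing the definitions
$$S'=\#\,(R\,\bot^*\cdots\bot^*),\qquad R\,\vec f=f_1\,(\lambda y.y)\,\big(R\ D_{F_1}^*[\vec F:=\vec f]\ \cdots\ D_{F_r}^*[\vec F:=\vec f]\big).$$
After $j$ unfoldings, the first argument of $R$ is $(S^{(j)})^*$. Since $\mathcal L$ is nonempty, the scheme generates an infinite word $w=\#u_1\#u_2\#\cdots$ with $\{u_1,u_2,\dots\}=\mathcal L$.

Suppose that $w$ were interpretable in the tree of a safe scheme. Run the automaton of Fact 19(3) silently, guess an occurrence of $\#$, and compare the output up to the next $\#$ with the input. This accepts $\mathcal L$, contrary to Fact 19(2).

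For the order, assign distinct positive integers $c(a)$ to the letters. The type $\zeta$ of the integers is generated by $Z^-+Z^+$, where $Z^-=Z^-+1$ and $Z^+=1+Z^+$. In the scheme for $w$, replace each $a(N)$ with $Z^-+Z^++1+\dots+1+N$, using $c(a)$ ones.

The frontier is $\sum_{i<\omega}(\zeta+c(w_i))$, which has rank 2. Its classes of points at finite distance are exactly the summands $\zeta$ and $c(w_i)$. Hence $w$ is interpretable in this order, and so the order is not interpretable in the tree of a safe scheme. ∎

## 7 Related work

### 7.1 Linear orders of recursion schemes

Bloom and Ésik [1, 2] proved the bounds at order 1. The closest work to ours is that of Braud and Carayol [4], who proved the safe counterparts of Lemma 16 and Theorem 17. Their proof works on the graph transformations that generate the Caucal hierarchy. Our stages are capture-avoiding substitutions, for which safety plays no role. The lower bounds are already in their work; our contribution is the upper bounds for arbitrary schemes. Side sets are a variant of the skeletons of thin trees of Bojańczyk, Idziaszek and Skrzypczak [3].

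Parys [17] separated safe from unrestricted schemes by a branching tree, and [21] separates them by a word language. Theorem 20 derives from the latter a separation by a single infinite word.

### 7.2 Modal types and ordinal assignments

Without their ordinals, the two promotion rules of Figure 1 are those of Fukuda and Yoshimizu [10], whose calculus reconstructs that of Pfenning and Davies [18].

Section 4 adapts known techniques. Lemma 11 is essentially a two-priority case of the completeness of the type system of Kobayashi and Ong [16], and its proof follows the residuals of Salvati and Walukiewicz [19]. Grellois and Melliès [12] observed that priorities act as a modality that combines with the exponential. Copying arguments according to their intersection types appears in the work of Haddad [13].

Normalizing one order at a time with exponential bounds goes back to Tait [20], and Das [9] studies the related question of the strength of circular terms in Gödel's T. The new step here is Lemma 5. It gives a bound that depends only on the nesting of strong boxes, and therefore holds uniformly for all approximants of a non-well-founded term.

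## 8 Conclusion

We have proved the Bloom–Ésik conjecture for unrestricted recursion schemes, and extended it to all linear orders interpretable in their trees. Dropping safety yields new scattered orders, but no new ordinals or Hausdorff ranks. The proof rests on the side condition of the strong promotion rule together with the identity $\omega^\delta+\omega^\alpha=\omega^\alpha$ for $\delta<\alpha$.

Our assignment bounds the ordinal of a given scheme but does not determine it. Gelle and Iván [11] showed that this ordinal is computable at order 1. We leave open whether it is computable at higher orders.

## A Appendix

### A.1 The translation preserves the generated tree

We complete the proof of Theorem 12, working with the erasure of $\lceil G\rceil$. Define relations $\sim_\sigma$ between closures inductively. We put
$$(\lambda\vec y.B,\eta)\ \sim_\sigma\ (\lambda\vec y^{\,\sigma}.\lceil q\rceil,\eta')$$
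if $q=(\Theta,\vec y:\sigma\rhd B)$ lies in $W$, and $\eta(x)\sim_\kappa\eta'(x_{m,\kappa})$ for all $x$ and all $(m,\kappa)\in\Theta(x)$. The children of the two roots are related by $\sim_o$.

Suppose that $(h(\vec N),\eta)\sim_o(\lceil q\rceil,\eta')$, and let $\theta=(P_1,\dots,P_s)$ be the refinement chosen for $q$. Since $\Theta^m(x)\subseteq\Theta(x)$ for every $x$, the closure $(N_i,\eta)$ is $\sim_\sigma$-related to the closure of the argument $Q_{i,m,\sigma}$, for every $(m,\sigma)\in P_i$.

If $h$ is a terminal, both nodes have head $h$ and every $P_i$ is a singleton. So their children are related in order.

Otherwise, the closures that the two machines fetch for the heads are $\sim_\theta$-related. For a variable this is the condition on environments, and for a nonterminal it is the definition of $h_\theta$. The first machine binds $y_i$ to $(N_i,\eta)$, and the second binds each $(y_i)_{m,\sigma}$ to a $\sim_\sigma$-related closure. Hence the two children are related by $\sim_o$.

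The two computation trees therefore have the same shape and the same terminal heads. ∎

### A.2 All ordinals below the bound occur

We use curried notation, with $o_0=o$ and $o_{k+1}=o_k\to o_k$. A closed term of type $o$ has *value* $a$ if it generates the ordinal $\omega^a$. A closed term of type $o_{k+1}$ has value $b$ if it maps each term of value $a$ to a term of value $a+\omega^b$. Define $J_k:o_{k+1}$ by
$$J_0\,x=x+J_0\,x,\qquad J_k\,f\,x\,\vec y=x\,\vec y+J_k\,f\,(f\,x)\,\vec y\quad(k\ge1).$$
The terms $1$ and $J_0$ have value $0$.

Let $f$ and $x$ have values $b$ and $a$, and let the terms $\vec y$ have values too. Then $J_k\,f\,x\,\vec y$ generates
$$\sum_{i<\omega}\omega^{g(a+\omega^b\cdot i)}=\omega^{g(a+\omega^{b+1})}.$$
Here $g$ is the composition of the maps $c\mapsto a'+\omega^c$ for the values $a'$ of $\vec y$, so it is strictly increasing and continuous. Hence $J_k\,f$ has value $b+1$, and $J_k$ has value $0$.

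For $n\ge1$, put $H_0=J_{n-1}$. Define $H_{m+1}:o_n$ by the rule of $J_n$ with $f$ fixed to $H_m$. Then $H_m$ has value $m$. The term $H_m\,J_{n-2}\cdots J_0\,1$ uses only nonterminals of order at most $n$, and it generates the result of applying $c\mapsto\omega^c$ to $m$ exactly $n+1$ times. For $n=0$, the definitions $H_0=1$ and $H_{m+1}=H_m+H_{m+1}$ generate the ordinals $\omega^m$.

In both cases the ordinals obtained are cofinal in $\tau_{n+2}$. A proper initial segment of a well-ordered frontier is the set of leaves to the left of a fixed leaf, so it is MSO-definable. By Lemma 16, every ordinal below $\tau_{n+2}$ is the frontier of an order-$n$ tree. ∎
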